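\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Weighted norms and polynomials of finite type]{On the Bishop--Phelps theorem for weighted norms and polynomials of finite type}
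\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask on which Banach spaces the holomorphic functions attaining a weighted norm are dense under every equivalent norm. Our main theorem excludes all complex spaces containing $c_0$. After a renorming, there is a homogeneous polynomial in three linear functionals which is neither a limit of functions attaining their weighted norm nor a limit of norm attaining polynomials of bounded degree. The opposite holds for real scalars: on every real Banach space, a polynomial of finite type and degree $N\geq2$ is a limit of norm attaining polynomials of degree $N$. Among complex spaces with an unconditional basis, denseness under all equivalent norms characterizes the Radon--Nikod\'ym property. We show that it does not do so in general, even if all range spaces are allowed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

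Norm attaining functionals are dense in the dual of every Banach space \cite{BP}. For operators, denseness under all equivalent norms on the domain and for all ranges is equivalent to the Radon--Nikod\'ym property (RNP) \cite{Bou,Huff}. The nonlinear picture is much less complete. The RNP gives denseness of the polynomials and holomorphic functions which attain their supremum norm \cite{AAGM,CK}, and there are counterexamples for polynomials on preduals of Lorentz sequence spaces \cite{AAP,CM}. Dantas and Medina \cite{DM} posed the problem for weighted norms. They proved denseness on uniformly convex spaces and disproved it on these same preduals.

Those counterexamples rest on the polynomial $\sum_n x_n^N$, which involves infinitely many variables in an essential way. For polynomials in finitely many functionals there are positive results without the RNP \cite{AAGM,CK,DM,Jung}, but they use norm-one projections of finite rank, which a renorming may destroy. Whether any hypothesis is needed for such polynomials is the counterpart of the classical question on operators of finite rank (see \cite{KLMW}). For homogeneous polynomials, none is needed if the norm may be attained in the bidual \cite{Falco}. In this paper we settle the finite type problem over both scalar fields, and we determine whether the RNP is necessary in the problem of Dantas and Medina.

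\subsection{Preliminaries and notation}

We follow the notation of \cite{DM}, so $B_X$ is the \emph{open} unit ball of $X$. The spaces of continuous scalar polynomials of degree at most $N$ and of $N$-homogeneous ones are $\mathcal P^N(X)$ and $\mathcal P(^NX)$. Both carry the supremum norm $\|\cdot\|_\infty$ over $B_X$. A polynomial is of \emph{finite type} if it is a polynomial in finitely many elements of $X^*$. It is \emph{approximable} if it is a limit of finite type polynomials of no larger degree.

An \emph{admissible weight} is a function $v(x)=\widetilde v(\|x\|)$ with $\widetilde v$ continuous and strictly decreasing on $[0,1]$ and $\widetilde v(1)=0$. The standard example is $1-\|x\|^2$. We put
\[
\|f\|_v=\sup_{x\in B_X}v(x)\|f(x)\|.
\]
For complex $X$ and $Y$, the space $H_v(B_X)$ consists of the scalar holomorphic functions with $\|f\|_v<\infty$, and $\mathcal A_u(B_X;Y)$ consists of the uniformly continuous holomorphic maps from $B_X$ to $Y$. We omit $Y$ when $Y=\C$. The prefixes $\NA$ and $\NA_v$ select the elements for which the supremum defining $\|\cdot\|_\infty$, respectively $\|\cdot\|_v$, is attained in $\overline{B_X}$. Euclidean norms are written $|\cdot|$, and matrices carry the operator norm.

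\begin{definition}
A complex Banach space $X$ has the \emph{weighted Bishop--Phelps property} if $\NA_v\mathcal A_u(B_X)$ is $\|\cdot\|_\infty$-dense in $\mathcal A_u(B_X)$ for every equivalent norm on $X$ and every admissible weight $v$.
\end{definition}

\subsection{Our results}

Section \ref{Sec2} contains the positive results, which come from two variational principles with perturbations of degree two. On an \emph{arbitrary real} Banach space and for $N\geq2$, every approximable polynomial of degree at most $N$ is a limit of norm attaining ones. This holds in the homogeneous case as well, and also for the standard weight (Theorem \ref{real}). We then show that the complex predual of the James tree space has the weighted Bishop--Phelps property, even for vector-valued maps (Theorem \ref{james}). Since it fails the RNP, Bourgain's characterization does not carry over to weighted norms.

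Section \ref{Sec3} is devoted to the main theorem. Every \emph{complex} space containing $c_0$ can be renormed so that a homogeneous polynomial in three functionals lies outside the closure of $\NA_vH_v(B_X)$ for every $v$, and outside the closure of $\NA\mathcal P^M(X)$ for every $M$ (Theorem \ref{main}). It follows that the weighted Bishop--Phelps property is equivalent to the RNP for spaces with an unconditional basis (Corollary \ref{unconditional}), and that real and complex $c_0$ behave in opposite ways (Corollary \ref{dichotomy}).

The difference between the two fields is reminiscent of the examples of Lomonosov \cite{Lom} and, in $c_0$, of Luo \cite{Luo}. Those concern linear functionals on convex sets which are not balanced, and our construction is of a different kind.

\section{Denseness through quadratic perturbations}\label{Sec2}

\subsection{Polynomials on real spaces}

The aim of this subsection is the following result.

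\begin{theorem}\label{real}
Let $X$ be a real Banach space, let $N\geq2$, and let $P\in\mathcal P^N(X)$ be approximable. Then, in the norm $\|\cdot\|_\infty$:
\begin{itemize}
\item[(a)] $P$ is in the closure of $\NA\mathcal P^N(X)$;
\item[(b)] $P$ is in the closure of $\NA_v\mathcal P^N(X)$ for every admissible weight $v$ such that $1/v$ is convex, in particular for the standard weight;
\item[(c)] if $P$ is $N$-homogeneous, it is in the closure of $\NA\mathcal P(^NX)$.
\end{itemize}
\end{theorem}

We deduce it from a variational principle. As in \cite{BoP}, the perturbation is a series of quadratic terms. Here they are squares of linear functionals, so the sum is a polynomial on any Banach space.

\begin{proposition}\label{realvar}
Let $X$ be a real Banach space, $T:X\to\R^n$ a bounded operator, and $\phi\in C^2(\R^n)$. Let $\psi:X\to[-\infty,\infty)$ be concave, upper semicontinuous, bounded above, finite somewhere, and equal to $-\infty$ outside $\overline{B_X}$. Put $F=\phi\circ T+\psi$. For every $\ep>0$ there is $q\in\mathcal P^2(X)$, nonnegative on $X$, such that $\|q\|_\infty<\ep$ and $F-q$ attains its maximum.
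\end{proposition}

\begin{proof}
We may assume that $\|T\|\leq1$. Take $L\geq1$ with $\|D^2\phi\|\leq2L$ on the unit ball of $\R^n$, and put $K=(1+6\sqrt L)^n$. Call $x$ a \emph{$d$-maximizer} of $F$ if $F(x)\geq\sup F-d$.

\medskip\noindent
\textbf{Claim}: Let $0<d<1$ and let $x_0$ be a $d$-maximizer of $F$. There are a nonnegative convex $q_1\in\mathcal P^2(X)$ and a $d/2$-maximizer $x_1$ of $F-q_1$ with
\[
\|x_1-x_0\|\leq d^{1/4}\qquad\text{and}\qquad\|q_1\|_\infty\leq4d^{1/(2n)}+4Kd^{1/4}.
\]

Put $\gamma=d^{1/(2n)}$, $\lambda=d^{3/4}$ and $G=F-\gamma|T(\cdot-x_0)|^2$. Then $x_0$ is a $d$-maximizer of $G$. Ekeland's principle \cite{Ek} gives $x_1$ with $\|x_1-x_0\|\leq d/\lambda$, $G(x_1)\geq G(x_0)$, and
\begin{equation}\label{ekeland}
G(y)\leq G(x_1)+\lambda\|y-x_1\|\qquad(y\in X).
\end{equation}
Let $S=\{t\in\R^n:|t|\leq1,\ |t-Tx_0|^2\leq d/\gamma\}$. If $Ty\notin S$, then $G(y)\leq G(x_0)\leq G(x_1)$. Choose a maximal $\sqrt{d/(8L)}$-separated subset $\{t_1,\dots,t_m\}$ of $S$. By comparing volumes, $m\leq K\gamma^{-n/2}=Kd^{-1/4}$. The concave functions
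\[
\phi_j(t)=\phi(t_j)+\nabla\phi(t_j)\cdot(t-t_j)-L|t-t_j|^2
\]
satisfy $\phi(t)-2L|t-t_j|^2\leq\phi_j(t)\leq\phi(t)$ for $|t|\leq1$. Let $G_j$ be defined as $G$, with $\phi_j$ in place of $\phi$. Then $G_j$ is concave, $G_j\leq G$, and $G(y)\leq\max_jG_j(y)+d/4$ whenever $Ty\in S$.

By the Hahn--Banach theorem, there is a continuous affine function between $G_j$ and the right-hand side of \eqref{ekeland}. Hence there is $x_j^*\in X^*$ with $\|x_j^*\|\leq\lambda$ and $G_j(y)\leq G(x_1)+x_j^*(y-x_1)$ for all $y$. Since $r\leq d/4+r^2/d$ for every $r\in\R$, we obtain
\[
G(y)\leq G(x_1)+\frac d2+\frac1d\sum_{j=1}^mx_j^*(y-x_1)^2\qquad(y\in X).
\]
The Claim follows with $q_1=\gamma|T(\cdot-x_0)|^2+d^{-1}\sum_jx_j^*(\cdot-x_1)^2$, because $4m\lambda^2/d\leq4Kd^{1/4}$.

\medskip
The function $\psi-q_1$ satisfies the same hypotheses as $\psi$, and $K$ does not depend on $\psi$. We may therefore iterate the Claim. We get polynomials $q_k$ and $2^{-k}d$-maximizers $x_k$ of $F-q_1-\dots-q_k$. The estimates show that $(x_k)$ converges to some $x$ and that $q=\sum_kq_k$ converges in $\mathcal P^2(X)$, with $\|q\|_\infty<\ep$ if $d$ is small enough. By upper semicontinuity, $F-q$ attains its maximum at $x$.
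\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
We may assume that $P$ is nonzero and of finite type.

We prove (a) and (b) together, taking $v=1$ on $\overline{B_X}$ in case (a). Notice that $v$ is bounded away from zero on the points at which $v|P|$ is close to its supremum. After changing the sign of $P$ if necessary and adding a small positive constant, we may thus assume that
\[
c:=\sup vP>\max\{0,\sup(-vP)\}.
\]
Let $\psi=-c/v$ where $v>0$, and $\psi=-\infty$ elsewhere. Then $\sup(P+\psi)=0$. Proposition \ref{realvar} gives an arbitrarily small $q$ such that $P+\psi-q$ attains a maximum $-m$ at some point $x$, and $0\leq m\leq\|q\|_\infty$. The polynomial $Q=P-q+m$ satisfies $vQ\leq c$, with equality at $x$. It also satisfies $-vQ\leq c$ when $q$ is small. So $Q$ attains its norm.

For (c), assume that $\sup_{B_X}P=\|P\|_\infty=1$ and fix $\ep>0$. Let $\delta>0$ be small. The constants in $O(\delta)$ will depend only on $N$. By Proposition \ref{realvar}, there is $q\geq0$ with $\|q\|_\infty\leq\delta$ such that $P-q$ attains its maximum over $\overline{B_X}$ at some $x$. Expanding $q$ around $x$, we get $P(x)\geq1-\delta$ and
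\begin{equation}\label{jet}
P(y)\leq P(x)+\ell(y-x)+q_2(y-x)\qquad(y\in\overline{B_X}),
\end{equation}
where $\ell$ is linear, $q_2$ is a nonnegative quadratic form, and both have norm $O(\delta)$. If $\|x\|<1$, differentiation in the direction of $x$ would give $NP(x)=\ell(x)$, which is impossible. So there is $x^*\in X^*$ with $\|x^*\|=x^*(x)=1$. Write $t=x^*(y)$ and $u=y-tx$, and define $Q\in\mathcal P(^NX)$ by
\[
Q(y)=P(y)+\ep t^N-t^{N-1}\ell(u)-2^{N-1}t^{N-2}q_2(u).
\]
Then $\|Q-P\|_\infty\leq\ep+O(\delta)$ and $Q(x)=P(x)+\ep$.

Let $y\in\overline{B_X}$. As $|Q(-y)|=|Q(y)|$, we may suppose that $t\geq0$. Then $-Q(y)\leq1+O(\delta)$. If $t\leq1/2$, we have $Q(y)\leq1+\ep/2+O(\delta)$. If $t\geq1/2$, the identity $y-x=u-(1-t)x$ gives
\[
\ell(y-x)+q_2(y-x)\leq t^{N-1}\ell(u)+2q_2(u)+O(\delta)(1-t),
\]
so $Q(y)\leq P(x)+\ep t+O(\delta)(1-t)$ by \eqref{jet}. For small $\delta$ we conclude that $|Q(y)|\leq Q(x)$ in all cases.
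\end{proof}

\subsection{Beyond the Radon--Nikod\'ym property}

From now on the scalars are complex, unless otherwise stated. We denote by $JT_*$ the complexification of the predual of the James tree space.

\begin{theorem}\label{james}
Let $X$ be a Banach space which has the RNP or is isomorphic to $JT_*$. Then $\NA_v\mathcal A_u(B_X;Y)$ is $\|\cdot\|_\infty$-dense in $\mathcal A_u(B_X;Y)$ for every Banach space $Y$ and every admissible weight $v$.
\end{theorem}

The RNP case is a direct application of Stegall's principle, in the spirit of \cite{AAGM}. The new case is that of $JT_*$, for which we need the following description from \cite{LS}.

\begin{fact}\label{LS}
Let $X$ be isomorphic to $JT_*$. Then $X^{**}$ is a space of functions $y=(y_t)$ on the dyadic tree, with weak$^*$ continuous coordinates. The restrictions $\pi_n$ to the levels $|t|\leq n$ converge strongly to the identity on $X$. The seminorms
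\[
|y|_n=\Big(\sum_{|t|=n}|y_t|^2\Big)^{1/2}
\]
are uniformly bounded on $B_{X^{**}}$. The indicators $1_b$ of the branches $b\in\Gamma$ form a bounded subset of $X^{**}$. Finally, $y\mapsto(\lim_{t\in b}y_t)_{b\in\Gamma}$ is a bounded operator from $X^{**}$ onto $\ell_2(\Gamma)$ with kernel $X$.
\end{fact}

In particular $|x|_n\to0$ for $x\in X$. We shall use two further consequences, valid for every $y\in X^{**}$.
\begin{itemize}
\item[(J1)] If $\liminf_n|y|_n=0$, then $y\in X$.
\item[(J2)] For every $\ep>0$ there are finitely many branches $b_j$ such that $c_j=\lim_{t\in b_j}y_t\neq0$ and $\limsup_n|y-\sum_jc_j1_{b_j}|_n<\ep$.
\end{itemize}
The second one follows from the open mapping theorem. It is well known that $JT_*$ fails the RNP. Indeed, by (J1), the averages of $1_b$ over the branches through each node form a bounded separated dyadic tree in $X$.

\begin{proposition}\label{jamesvar}
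Let $X$ be isomorphic to $JT_*$ and let $\Phi:\overline{B_X}\to\R$ be bounded and continuous. There are polynomials $q\in\mathcal P^2(X)$ of arbitrarily small norm such that $\Phi+\re q$ attains its maximum.
\end{proposition}

\begin{proof}
For $q\in\mathcal P^2(X)$ and $\delta>0$, consider the \emph{top}
\[
A(q,\delta)=\{y\in\overline{B_X}:(\Phi+\re q)(y)>\sup(\Phi+\re q)-\delta\}.
\]
We say that $A(q',\delta')$ \emph{refines} $A(q,\delta)$ if $2\|q'-q\|_\infty+\delta'\leq\delta$. This relation is transitive and implies inclusion. Our tool is the following rule.
\begin{itemize}
\item[(R)] Let $\mathcal R\subseteq\mathcal P^2(X)$ be bounded and let $c'<c$. Suppose that for every $\delta'\leq\delta$ there are $y\in A(q,\delta')$ and $r\in\mathcal R$ with $\re r(y)>c$. Then some $r\in\mathcal R$ satisfies $\re r>c'$ on a whole refinement of $A(q,\delta)$.
\end{itemize}
To see this, take a small $\gamma>0$, choose $y$ and $r$ for $\delta'=\gamma(c-c')/2$, and use $A(q+\gamma r,\delta')$.

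Let us apply (R) to a single $x^*\in X^*$, with $c$ and $c'$ slightly below $\inf_{\delta'}\sup_{A(q,\delta')}\re x^*$, after first decreasing $\delta$. We see that $\re x^*$ has arbitrarily small oscillation on suitable refinements. Hence, for each $m$, every top has refinements $A$ with $\diam\pi_m(A)$ arbitrarily small.

\medskip\noindent
\textbf{Step 1}: \emph{Given $\ep>0$, every top has a refinement $A$ for which there are $m\in\N$ and unimodular scalars $(\theta_t)_{|t|\geq m}$ such that}
\[
I_n^\theta(y):=\Big(\sum_{|t|=n}(\im\theta_ty_t)^2\Big)^{1/2}\leq\ep\qquad(y\in A,\ n\geq m).
\]

Suppose not. We construct successive refinements $A_k$ and integers $m_1\leq n_1<m_2\leq n_2<\cdots$. Given $A_k$ with $\diam\pi_{m_k}(A_k)<1/k$, pick $y^k\in A_k$. For $|t|\geq m_k$, choose $\theta_t^k\in\T$ with $\theta_t^ky^k_{t'}\geq0$, where $t'$ is the ancestor of $t$ at level $m_k$. Apply (R) to the functionals $y\mapsto-i\sum_{|t|=n}a_t\theta^k_ty_t$, where $n\geq m_k$ and $(a_t)$ is a real unit vector. This gives $n_k$ and a refinement on which $I^{\theta^k}_{n_k}>\ep/2$. Take $m_{k+1}>n_k$ and refine again to obtain $A_{k+1}$.

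Let $y\in X^{**}$ be a weak$^*$ cluster point of $(y^k)$. Then $I_{n_k}^{\theta^k}(y)\geq\ep/2$ and $\|\pi_{m_k}(y-y^k)\|\leq1/k$ for all $k$. Take $b_j$ and $c_j$ from (J2) for $\ep/2$. If $t$ is the node of $b_j$ at level $n_k$, then $\theta^k_tc_j\to|c_j|$ as $k\to\infty$. Therefore $\limsup_kI^{\theta^k}_{n_k}(y)<\ep/2$, a contradiction.

\medskip\noindent
\textbf{Step 2}: \emph{Given $\ep>0$ and $m\in\N$, every top has a refinement on which $|\cdot|_n\leq2\ep$ for some $n\geq m$.}

Pass to a refinement as in Step 1, enlarging $m$ if needed. The polynomials $r_n(y)=-\sum_{|t|=n}\theta_t^2y_t^2$, $n\geq m$, form a bounded set and tend to zero at each point of $X$. By (R), one of them satisfies $\re r_n>-2\ep^2$ on a further refinement. There we have
\[
|y|_n^2=-\re r_n(y)+2I_n^\theta(y)^2\leq4\ep^2.
\]

\medskip\noindent
\textbf{Step 3}: \emph{Every top has refinements of arbitrarily small diameter.}

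Given $\ep>0$, it suffices to find $m$ and a refinement on which $\|y-\pi_my\|\leq\ep$. Suppose that there is none. Apply (R) to the functionals $x^*\circ(\pi_n-\pi_m)$ with $\|x^*\|\leq1$ and $n>m$. It shows that, for each $m$, every refinement can be refined so that $\|\pi_ny-\pi_my\|>\ep/2$ throughout, for some $n>m$. Alternate this operation with Step 2, letting $m$ tend to infinity and the bound in Step 2 tend to zero. Pick a point in each of the resulting tops and let $y$ be a weak$^*$ cluster point. Then $\liminf_n|y|_n=0$, while $(\pi_ny)$ is not Cauchy. This contradicts (J1).

\medskip
Finally, starting from $A(0,\delta_0)$, choose successive refinements $A(q_k,\delta_k)$ such that $\delta_k$ and the diameters tend to zero. Then $(q_k)$ converges to some $q$ with $\|q\|_\infty\leq\delta_0/2$. Any sequence $y_k\in A(q_k,\delta_k)$ converges to a point of maximum of $\Phi+\re q$.
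\end{proof}

\begin{proof}[Proof of Theorem \ref{james}]
Let $f\in\mathcal A_u(B_X;Y)$ with $\|f\|_v=1$, and put $\Phi=\log\max\{v\|f\|,1/2\}$ on $\overline{B_X}$. There is an arbitrarily small $q\in\mathcal P^2(X)$ such that $\Phi+\re q$ attains its maximum at some $x$. In the RNP case this is Stegall's theorem \cite{St}, which even gives a linear $q$. In the other case it is Proposition \ref{jamesvar}. If $\|q\|_\infty<\frac12\log2$, then $v(x)\|f(x)\|>1/2$, and so $e^qf$ attains its $v$-norm at $x$.
\end{proof}

\section{Spaces containing $c_0$}\label{Sec3}

The proof of Proposition \ref{realvar} uses that the square of a real functional is convex. The real part of the square of a complex functional is not, and our main theorem shows that this difficulty cannot be overcome.

\begin{theorem}\label{main}
Let $X$ be a complex Banach space containing an isomorphic copy of $c_0$, and let $N\geq2$. There are an equivalent norm on $X$ and functionals $z_0,z_1,z_2\in X^*$ such that the polynomial
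\begin{equation}\label{P}
P=z_0^N+0.49\,N\,z_0^{N-2}(z_1^2+z_2^2)
\end{equation}
has the following properties.
\begin{itemize}
\item[(a)] For every admissible weight $v$, it is not in the $\|\cdot\|_v$-closure of $\NA_vH_v(B_X)$.
\item[(b)] For every $M\geq N$, it is not in the $\|\cdot\|_\infty$-closure of $\NA\mathcal P^M(X)$.
\end{itemize}
In particular, $X$ fails the weighted Bishop--Phelps property.
\end{theorem}

Let us explain the idea. We start from a convex body in $\C^3$ which, in two real directions, is only just curved enough for $P$ to have a maximum. We then add infinitely many blocks of coordinates, each of which alters the shape of this body. Since the Laplacian does not control the Hessian in the supremum norm, a block can change the two principal curvatures by a fixed amount while hardly changing their sum. Suppose that a function close to $P$ attains its maximum at a point. Some block is almost unused at that point, as in Lindenstrauss's classical argument on $c_0$ \cite{Lind}. Moving this block along an analytic disc costs almost nothing, and it takes us to a point where one of the curvatures is too small. There the function can be increased.

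\subsection{The inductive step}

The failure of the estimate for the Laplacian is classical (see \cite{dLM}). We need it in the following form.

\begin{lemma}\label{laplace}
For every $\gamma>0$ there is a real trigonometric polynomial $\beta$ on $\R^2$ such that $\beta(0)=0$, $\nabla\beta(0)=0$,
\[
\|D^2\beta(0)\|=\|D^2\beta\|_\infty=1,\qquad\text{and}\qquad\|\Delta\beta\|_\infty\leq\gamma.
\]
\end{lemma}

\begin{proof}
Let $\psi\in C^\infty(\R)$ be $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. The function $\eta_1\eta_2\,\psi(L^{-1}\log|\eta|)$ is supported in the unit disc and equals $\eta_1\eta_2$ near $0$. Its Laplacian is $\eta_1\eta_2|\eta|^{-2}(4\psi'/L+\psi''/L^2)$, which tends uniformly to zero as $L\to\infty$. By taking a Fej\'er mean of its $2\pi$-periodic extension and normalizing, we get a trigonometric polynomial $f$ with $\|D^2f\|_\infty=1$ and $\|\Delta f\|_\infty\leq\gamma$. Choose $\xi$ with $\|D^2f(\xi)\|=1$ and put $\beta(\eta)=\frac12\big(f(\xi+\eta)+f(\xi-\eta)\big)-f(\xi)$.
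\end{proof}

\noindent
\textbf{Notation}: In this subsection we fix $0<\theta\leq\tau\leq10^{-4}$. Points of $\C^3$ are written $z=(z_0,z')$ with $z'=(z_1,z_2)$. We put
\[
z^\circ=(1,0,0),\qquad\mu=0.485,\qquad\Omega=\{(\eta,\alpha)\in\R^2\times\R:|\eta|\leq1,\ |\alpha|\leq\pi\}.
\]
The complexification $E_\C$ of a real normed space $E$ is given the norm $\|w\|=\max_\alpha\|\re e^{i\alpha}w\|$.

\begin{definition}
Let $E$ be a finite-dimensional real normed space. A \emph{profile} on $E$ is a real $C^\infty$ function $U(\eta,a)$ on $\R^2\times E$, which is $2\pi$-periodic in each coordinate of $\eta$ and satisfies the following on $\R^2\times\overline{B_E}$:
\begin{itemize}
\item[(U1)] $D_a^2U$ is negative definite;
\item[(U2)] $\|D_\eta^2U\|<1/2$ and $|\Delta_\eta U|<\theta$;
\item[(U3)] $|U|$, $\|D_aU\|$, $\|D_\eta D_aU\|$ and $\|D_a^2U\|$ are smaller than $\theta$.
\end{itemize}
For $z\in\C^3$ and $w\in\overline{B_{E_\C}}$ we define
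\[
\sigma_{z,w}(\eta,\alpha)=1+\tfrac12|\eta|^2+U(\eta,\re e^{i\alpha}w)-\re e^{i\alpha}(z_0+\eta_1z_1+\eta_2z_2)
\]
and $m_U(z,w)=\min_\Omega\sigma_{z,w}$.
\end{definition}

The function $m_U$ is concave, and $m_U(\lambda z,\lambda w)=m_U(z,w)$ for $\lambda\in\T$. Our convex bodies will be given by the condition $m_U\geq0$. Notice also that, by compactness, (U1)--(U3) hold with a uniform margin.

\begin{lemma}\label{shape}
Let $U$ be a profile, $|z-z^\circ|\leq\tau$, $\|w\|\leq1$, and $\sigma=\sigma_{z,w}$.
\begin{itemize}
\item[(1)] On $\Omega$, the Hessian $D^2\sigma$ is within $6\tau$ of the block diagonal matrix $\diag\big(I+D^2_\eta U(\eta,\re e^{i\alpha}w),\cos\alpha\big)$. In particular, $D^2\sigma\geq I/3$ where $|\alpha|\leq1$.
\item[(2)] The minimum of $\sigma$ is attained at a single point $p$. Moreover $|p|\leq6\sqrt\tau$, and $\sigma(\xi)\geq\sigma(p)+|\xi-p|^2/30$ for all $\xi\in\Omega$.
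\end{itemize}
\end{lemma}

\begin{proof}
The curve $\alpha\mapsto\re e^{i\alpha}w$ and its derivatives lie in $\overline{B_E}$. So (U3) gives $|\partial_\alpha^2\sigma-\cos\alpha|\leq4\tau$ and $|\partial_\alpha\nabla_\eta\sigma|\leq2\tau$, and (1) follows from (U2).

Let $\sigma^\circ=\frac12|\eta|^2+1-\cos\alpha$. Then $|\sigma-\sigma^\circ|\leq3\tau$ and $\sigma^\circ(\xi)\geq|\xi|^2/5$ on $\Omega$. Hence a point of minimum $p$ satisfies $|p|^2\leq30\tau$. Where $|\alpha|\leq1$, the last inequality in (2) follows from (1). Elsewhere we have $\sigma(\xi)\geq\sigma(p)+0.4$ and $|\xi-p|^2\leq12$.
\end{proof}

The next lemma adds one block of coordinates and is the heart of the proof. Item (a) provides the analytic disc, and item (b) expresses the lack of curvature at one of its points.

\begin{lemma}\label{step}
Let $U$ be a profile on $E$ and let $0<\delta<1$. There are a finite-dimensional real normed space $V$, a profile $U'$ on $E\oplus_\infty V$, and $h\in(0,\delta)$ such that
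\[
U'(\eta,a,0)=U(\eta,a),\qquad|U'(\eta,a,c)-U(\eta,a)|\leq\delta\qquad(\|a\|,\|c\|\leq1),
\]
and the following holds. Let $|z-z^\circ|\leq\tau$ and $w=(w',w'')\in E_\C\oplus V_\C$, with $\|w'\|\leq1$ and $\|w''\|\leq1/4$. Then there are unit vectors $b\in V_\C$ and $e\in\R^2$, and vectors $u,\nu\in\C^3$ with
\begin{equation}\label{directions}
|u-(0,e)|\leq12\sqrt\tau,\qquad|\nu-z^\circ|\leq6\sqrt\tau,
\end{equation}
such that
\begin{itemize}
\item[(a)] $m_{U'}(z,w+\zeta b)\geq m_{U'}(z,w)-\delta h^2$ for all $\zeta\in\C$ with $|\zeta|\leq3/4$;
\item[(b)] $m_{U'}(z\pm hu-\mu h^2\nu,\,w+b/2)\geq m_{U'}(z,w)$ for both signs.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\gamma>0$ with $|\Delta_\eta U|+\gamma<\theta$ on $\R^2\times\overline{B_E}$, and take $\beta$ from Lemma \ref{laplace}. Let $V$ be the span of the translates of $\beta$, which is finite-dimensional, with the norm
\[
\|c\|=\max\big\{\|D^2c\|_\infty,\ \|\Delta c\|_\infty/\gamma,\ \|c\|_\infty/\|\beta\|_\infty\big\}.
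\]
All translates of $\beta$ have norm one. Fix a Euclidean norm $|\cdot|$ on $V$. Fix also a smooth function $\chi_0$ from the symmetric $2\times2$ matrices to $[0,1]$, equal to $1$ on matrices of norm at most $1/4$ and to $0$ on those of norm at least $3/8$. Put $\chi=\chi_0(D_\eta^2U)$. For $1/\rho\in\N$ we define
\[
U'(\eta,a,c)=U(\eta,a)+\frac{\rho^2}{10}\,\chi(\eta,a)\,c(\eta/\rho)-\rho^3|c|^2,\qquad h=\rho^{5/4}.
\]
We show that every sufficiently small $\rho$ works. The constants in $O(\cdot)$ depend only on $U$, $V$ and $\chi_0$. Observe that both $\rho^3$ and $h^3/\rho$ are $o(h^2)$.

\medskip\noindent
\emph{The function $U'$ is a profile.} The difference $U'-U$ and its derivatives listed in (U3) are $O(\rho)$. The Hessian of $U'$ in $(a,c)$, evaluated at $(\dot a,\dot c)$, is
\[
D_a^2U(\dot a,\dot a)+O(\rho^2)\big(\|\dot a\|^2+\|\dot a\||\dot c|\big)-2\rho^3|\dot c|^2.
\]
It is negative definite for small $\rho$, because $\rho^4=o(\rho^3)$. Next,
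\begin{equation}\label{hessian}
D_\eta^2U'=D_\eta^2U+\tfrac1{10}\,\chi\,(D^2c)(\eta/\rho)+O(\rho).
\end{equation}
The bound on the Laplacian follows from the choice of $\gamma$. The bound on the Hessian follows from $3/8+1/10<1/2$ where $\chi\neq0$, and from (U2) for $U$ where $\chi=0$. We also record that the derivatives of $U'$ of order at most three are $O(1/\rho)$.

\medskip\noindent
\emph{Proof of} (a). From now on $\sigma$ is formed with $U'$. Let $p=(\eta^0,\alpha^0)$ be the point of minimum of $\sigma_{z,w}$, and put
\[
b=\pm e^{-i\alpha^0}\beta(\cdot-\eta^0/\rho),
\]
with a sign to be chosen later. For $|\zeta|\leq3/4$, let $\sigma_\zeta=\sigma_{z,w+\zeta b}$ and let $p_\zeta$ be its point of minimum. The difference $\sigma_\zeta-\sigma_0$ is the sum of
\[
\frac{\rho^2}{10}\,\chi(\eta,\re e^{i\alpha}w')\,\re\big(e^{i\alpha}\zeta\,b(\eta/\rho)\big),
\]
which vanishes at $p$ together with its gradient, and of a term which is $O(\rho^3)$ together with its gradient. Thus $\sigma_\zeta(p)=m_{U'}(z,w)+O(\rho^3)$ and $\nabla\sigma_\zeta(p)=O(\rho^3)$. By the strong convexity in Lemma \ref{shape},
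\begin{equation}\label{disc}
|p_\zeta-p|=O(\rho^3)\qquad\text{and}\qquad m_{U'}(z,w+\zeta b)=m_{U'}(z,w)+O(\rho^3).
\end{equation}
This proves (a).

\medskip\noindent
\emph{Proof of} (b). Consider the matrix
\[
A(\eta,\alpha)=D_\eta^2U'\big(\eta,\re e^{i\alpha}(w+b/2)\big).
\]
We can choose the sign of $b$ so that $\|A(p)\|\geq1/20-O(\rho)$. Indeed, if $D^2_\eta U(\eta^0,\re e^{i\alpha^0}w')$ has norm larger than $1/4$, then either sign works by \eqref{hessian}. Otherwise $\chi=1$ at that point, and the two possible values of $A(p)$ differ by $\frac1{10}D^2\beta(0)+O(\rho)$.

Write $p^*=(\eta^*,\alpha^*)$ for $p_{1/2}$. By \eqref{disc} we have $A(p^*)=A(p)+O(\rho^2)$. The trace of this $2\times2$ matrix has modulus less than $\theta$, so its largest eigenvalue is at least $\|A(p^*)\|-\theta\geq1/24$. Let $e$ be a corresponding unit eigenvector, $\widetilde e=(e,0)\in\R^2\times\R$, and $H=D^2\sigma_{1/2}(p^*)$. Both matrices in Lemma \ref{shape}(1) are at least $I/3$ at $p^*$, so their inverses differ by at most $54\tau$. Hence
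\begin{equation}\label{gap}
\mu-\tfrac12\langle H^{-1}\widetilde e,\widetilde e\rangle\geq\mu-\tfrac12\big(\tfrac{24}{25}+54\tau\big)\geq0.002.
\end{equation}
Put $u=e^{-i\alpha^*}(-\eta^*\cdot e,\,e)$ and $\nu=e^{-i\alpha^*}z^\circ$. They satisfy \eqref{directions} because $|p^*|\leq6\sqrt\tau$. With $d=\xi-p^*$, the left-hand side of (b) is the minimum over $\xi=(\eta,\alpha)\in\Omega$ of
\[
S(\xi)=\sigma_{1/2}(\xi)+\cos(\alpha-\alpha^*)\big(\mu h^2\mp h\langle\widetilde e,d\rangle\big).
\]
If $|d|\geq40h$, Lemma \ref{shape}(2) gives
\[
S(\xi)-\sigma_{1/2}(p^*)\geq|d|^2/30-h|d|-h^2\geq h^2.
\]
If $|d|\leq40h$, Taylor's formula and \eqref{gap} give
\begin{align*}
S(\xi)-\sigma_{1/2}(p^*)&=\tfrac12\langle Hd,d\rangle\mp h\langle\widetilde e,d\rangle+\mu h^2+O(h^3/\rho)\\
&\geq0.002\,h^2-O(h^3/\rho).
\end{align*}
Since $\sigma_{1/2}(p^*)=m_{U'}(z,w)+O(\rho^3)$, item (b) holds for small $\rho$.
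\end{proof}

\subsection{The main theorem}

Fix $N\geq2$ and regard \eqref{P} as a polynomial on $\C^3$. We first choose three constants $\tau$, $r$ and $\theta$, depending only on $N$.

By continuity, there is $\tau\in(0,10^{-4}]$ such that
\begin{equation}\label{tau}
|P(z)-1|,\quad|dP(z)(\nu)-N|,\quad\big|\tfrac12d^2P(z)(u,u)-0.49N\big|\ \leq\ 10^{-4}
\end{equation}
whenever $|z-z^\circ|\leq2\tau$ and $u,\nu$ satisfy \eqref{directions} for some unit vector $e\in\R^2$.

Let $m_0(z)$ be the function associated with the profile $U_0=0$ on $E_0=\{0\}$. Notice that $m_0(z^\circ)=0$. We claim that, for a small $r>0$, the conditions $m_0(z)\geq0$, $|z'|\leq r$ and $|P(z)|\geq1$ force $z\in\T z^\circ$. After a rotation we have $z_0=1-t\geq0$. Taking $\alpha=0$ and $\eta=\re z'$ shows that $|\re z'|^2\leq2t$. Also $t=O(r^2)$, since $|P(z)|\geq1$. Writing $\ell=t+|z'|^2\leq3t+|\im z'|^2$, we get
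\[
|P(z)|=1-Nt+0.49N\big(|\re z'|^2-|\im z'|^2\big)+O(\ell^2)\leq1-\frac{N\ell}{150}+O(\ell^2).
\]
So $\ell=0$ if $r$ is small, as claimed. Fix such an $r$. By compactness, there is $\theta\in(0,\tau]$ such that
\begin{equation}\label{local}
\begin{gathered}
m_0(z)\geq-\theta,\quad|z'|\leq r,\quad|P(z)|\geq1-3\theta\\
\Longrightarrow\quad\operatorname{dist}(z,\T z^\circ)\leq\min\{\tau,r/2\}.
\end{gathered}
\end{equation}

We now apply Lemma \ref{step} repeatedly, starting from $U_0$ and $\delta_1=1/10$. From $U_{k-1}$ and $\delta_k$ we obtain a space $V_k$, a profile $U_k$ on $V_1\oplus_\infty\dots\oplus_\infty V_k$, and a number $h_k$. We then put
\[
\omega_k=\delta_kh_k^2\qquad\text{and}\qquad\delta_{k+1}=\omega_k/2.
\]
Thus $\delta_k\to0$ and $\sum_{j>k}\delta_j\leq\omega_k$. Consider the space
\[
Z=\C^3\oplus_\infty\Big(\bigoplus_{k\geq1}(V_k)_\C\Big)_{c_0}.
\]
If $w=(w_k)$ is finitely supported and $\|w\|\leq1$, then $m_{U_k}(z,w_1,\dots,w_k)$ is eventually constant in $k$. We call this value $m(z,w)$. It satisfies
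\begin{equation}\label{tail}
|m(z,w)-m_{U_k}(z,w_1,\dots,w_k)|\leq\omega_k\qquad(k\geq1),
\end{equation}
and $|m(z,w)-m_0(z)|\leq\theta$. The set
\[
C=\{(z,w)\in Z:w\text{ is finitely supported},\ \|w\|\leq1,\ |z'|\leq r,\ m(z,w)\geq0\}
\]
is bounded, convex and balanced, and it contains $(z^\circ,0)$. We regard $P$ as a polynomial on $Z$. For a function $g$ holomorphic near a set $D$, we write $\|g\|_{2,D}=\sup_D\max\{|g|,\|dg\|,\|d^2g\|\}$.

\begin{proposition}\label{key}
There is $k_0$ with the following property. Let $k\geq k_0$, and let $g$ be holomorphic near $C$ with $\|g-P\|_{2,C}\leq\theta$. If $x=(z,w)\in C$ and $\|w_k\|\leq1/4$, then
\[
|g(x)|<\sup_C|g|-\omega_k.
\]
\end{proposition}

\begin{proof}
Write $h=h_k$, $\omega=\omega_k$ and $M=\sup_C|g|\geq1-\theta$. Throughout the proof $k$ is large. The required size of $k$ and the constants in $O(\cdot)$ do not depend on $g$ or $x$.

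Suppose that $|g(x)|\geq M-\omega$. Then \eqref{local} applies to $z$. Replacing $x$ by $\lambda x$ and $g$ by $\lambda^Ng(\overline\lambda\,\cdot)$ for a suitable $\lambda\in\T$, we may assume that $|z-z^\circ|\leq\min\{\tau,r/2\}$. Take $b\in(V_k)_\C$, $u$ and $\nu$ from Lemma \ref{step}, applied to $(z,w_1,\dots,w_k)$. By \eqref{tail}, we have $m\geq-3\omega$ at the points
\[
(z,w+\zeta b)\quad(|\zeta|\leq3/4)\qquad\text{and}\qquad(z\pm hu-\mu h^2\nu,\,w+b/2).
\]
Put $\kappa=1-6\omega$. Since $m$ is concave and $m(0,\cdot)\geq1/2$, multiplying the first component of any of these points by $\kappa$ gives a point of $C$.

The function $\zeta\mapsto g(\kappa z,w+\zeta b)$ is therefore holomorphic and bounded by $M$ for $|\zeta|\leq3/4$. Its modulus at $0$ is at least $M-O(\omega)$. Multiply it by a unimodular constant to make it positive at $0$, and apply Harnack's inequality to $M$ minus its real part. We obtain
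\begin{equation}\label{harnack}
|g(y)|\geq M-O(\omega),\qquad\text{where }y=(\kappa z,w+b/2).
\end{equation}

The points $y_\pm=y+\kappa(\pm hu-\mu h^2\nu,0)$ belong to $C$, and so does the triangle with vertices $y$, $y_+$, $y_-$. On this triangle the first component stays within $2\tau$ of $z^\circ$. Let $y_0$ be the midpoint of $y_+$ and $y_-$. Then $\frac12(g(y_+)+g(y_-))-g(y_0)$ is $\kappa^2h^2$ times an average of $\frac12d^2g(u,u)$ over $[y_-,y_+]$. Likewise, $g(y_0)-g(y)$ is $-\kappa\mu h^2$ times an average of $dg(\nu)$ over $[y,y_0]$. From \eqref{tau}, $\theta\leq10^{-4}$ and $0.49-\mu=1/200$, we get
\[
\tfrac12\big(g(y_+)+g(y_-)\big)=g(y)+\Lambda h^2
\]
with $|\Lambda-N/200|\leq10^{-3}$ and $|g(y)-1|\leq10^{-3}$. Hence $M\geq|g(y)|+h^2/200$. Together with \eqref{harnack}, this gives $h^2=O(\omega)=O(\delta_kh^2)$, which is false for large $k$.
\end{proof}

We can now finish the proof.

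\begin{proof}[Proof of Theorem \ref{main}]
The space $Z$ is a $c_0$-sum of finite-dimensional spaces, so it embeds into $c_0$ and hence into $X$. We may assume that $Z\subseteq X$ and that the norm $\|\cdot\|$ of $X$ extends that of $Z$. Extend $z_0,z_1,z_2$ to $X$ by the Hahn--Banach theorem. Choose $\ep\in(0,1/16)$ such that $\|P(\cdot+y)-P\|_{2,C}\leq\theta/2$ whenever $\|y\|\leq\ep$. The set
\[
D=\overline{C+\{y\in X:\|y\|\leq\ep\}}
\]
is the closed unit ball of an equivalent norm $\|\cdot\|_D$ on $X$.

\medskip\noindent
\textbf{Claim}: If $g$ is holomorphic near $D$ and $\|g-P\|_{2,D}\leq\theta/2$, then $|g|$ does not attain its supremum on $D$.

\medskip
Suppose that the supremum is attained at $x$. Take $x'\in C$ with $\|x-x'\|<2\ep$, and then $k\geq k_0$ such that the $k$-th block of $x'$ vanishes. By continuity, there are $x''\in C$ and $y\in X$ with
\[
\|y\|\leq\ep,\qquad\|x-x''\|<2\ep,\qquad|g(x''+y)|\geq\sup_D|g|-\omega_k.
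\]
Since $\|x''-x'\|<1/4$, the $k$-th block of $x''$ has norm at most $1/4$. As $C+y\subseteq D$, this contradicts Proposition \ref{key} for the restriction of $g(\cdot+y)$ to $Z$. The Claim is proved.

\medskip
Polynomials of degree at most $M$ which converge to $P$ uniformly on $D$ also converge in $\|\cdot\|_{2,D}$. This gives (b).

For (a), suppose that $\|f_j-P\|_v\to0$ and that $f_j$ attains its $v$-norm at $x_j$, everything being understood for the new norm. Put $s_j=\|x_j\|_D$. We have $v(x_j)|P(x_j)|\to\|P\|_v>0$, so the numbers $s_j$ eventually lie in a compact subinterval of $(0,1)$. Moreover, $f_j\to P$ uniformly on $sD$ for every $s<1$. Therefore the functions $g_j(x)=s_j^{-N}f_j(s_jx)$ converge to $P$ uniformly on $RD$ for some $R>1$. By Cauchy's estimates, $\|g_j-P\|_{2,D}\to0$. Since $\widetilde v$ is decreasing, $|g_j|$ attains its supremum on $D$ at $x_j/s_j$. This contradicts the Claim.
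\end{proof}

\subsection{Some consequences}

For spaces with an unconditional basis we obtain a theorem of Bourgain's type which only involves scalar-valued functions.

\begin{corollary}\label{unconditional}
Let $X$ be a complex Banach space with an unconditional basis, and let $N\geq2$. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ has the RNP.
\item[(2)] $X$ has the weighted Bishop--Phelps property.
\item[(3)] $\NA\mathcal P(^NX)$ is dense in $\mathcal P(^NX)$ for every equivalent norm.
\item[(4)] $X$ contains no copy of $c_0$.
\end{itemize}
\end{corollary}

\begin{proof}
Item (1) implies (2) by Theorem \ref{james}, and it implies (3) by \cite[Theorem 2.7]{CK}. Each of (2) and (3) implies (4) by Theorem \ref{main}. If (4) holds, the basis is boundedly complete by James's theorem, so $X$ is isomorphic to a separable dual space \cite[Sections 1.b and 1.c]{LT}. This gives (1).
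\end{proof}

If $K$ is a scattered compact space, every polynomial on $C(K)$ is approximable (see \cite{HJ}). With the usual norm and complex scalars, the functions attaining their weighted norm are dense by \cite[Subsection 3.3]{DM}. Theorems \ref{real} and \ref{main} describe what happens under renorming.

\begin{corollary}\label{dichotomy}
Let $X$ be $c_0$, or $C(K)$ with $K$ an infinite scattered compact space. Let $N\geq2$ and let $v$ be the standard weight. Consider the inclusions
\[
\NA\mathcal P(^NX)\subseteq\mathcal P(^NX),\quad\NA\mathcal P^N(X)\subseteq\mathcal P^N(X),\quad\NA_v\mathcal P^N(X)\subseteq\mathcal P^N(X).
\]
For real scalars, all three are dense under every equivalent norm. For complex scalars, there is an equivalent norm under which none of them is dense.
\end{corollary}

We have not obtained an intrinsic description of the weighted Bishop--Phelps property for arbitrary spaces. By Theorems \ref{james} and \ref{main}, it is strictly weaker than the RNP and it excludes copies of $c_0$.

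\end{document}
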